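\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\Fm}{\mathbb{F}_{q^m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ww}{w}

\title[A short construction of disjoint maximum scattered linear sets]{A short construction of disjoint maximum scattered linear sets and MSRD codes}
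\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short and elementary proof of a theorem of Santonastaso and Sheekey: if $k,m\geq 2$ and $mk$ is even, then $\PG(k-1,q^m)$ contains $q-1$ pairwise disjoint maximum scattered $\Fq$-linear sets. One construction, based on an irreducible polynomial of degree $k$ over $\Fq$, covers every odd $k$. It gives $(q-1)q^{m/2}$ linear sets in place of $q-1$, and in the plane these partition the complement of a Baer subplane. We also derive the corresponding maximum sum-rank distance codes directly.
\end{abstract}

\maketitle

\section{Introduction}

Optimal linear codes can often be described as extremal configurations in a finite projective space. MDS codes are described by arcs, and linear MRD codes by scattered subspaces. For the {\it sum-rank metric} the relevant objects are families of $\Fq$-subspaces of an $\Fm$-vector space \cite{NSZ,SZ}. In particular, $t$ pairwise disjoint {\it maximum scattered linear sets} form a {\it maximum $1$-design}, and give a {\it maximum sum-rank distance} (MSRD) code with $t$ blocks.

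The main existence theorem of Santonastaso and Sheekey \cite[Theorem 4.11]{SS} provides $t$ such linear sets in $\PG(k-1,q^m)$ whenever $k,m\geq2$, $mk$ is even and $1\leq t\leq q-1$. The difficulty lies in odd $k$, where even the case $t=1$ stayed open for a long time. After the first results in \cite{BBL,BL}, that case was solved under arithmetic conditions on $q,k,m$ by Bartoli, Giulietti, Marino and Polverino \cite{BGMP}, and in general by Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ}.

The proof in \cite{SS} takes three families from these papers and establishes disjointness for each by calculating with Frobenius powers and norms. The shortest route through it uses only one family, defined by binomials in the plane. This route still needs the calculation of \cite[Proposition 2.7]{BGMP}, its extension in \cite[Theorem 4.10]{SS}, the two lemmas of \cite[Section 2]{CMPZ} that supply the coefficients, and a direct sum. More recently, Giannoni \cite{Gdes} obtained designs with many members from the probabilistic method of Giannoni and Neri \cite{GN}, but this requires $k$ to be large in terms of $m$.

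In this paper we prove the whole theorem, including the case $t=1$, without using any earlier result on linear sets. For odd $k$ there are two steps. By counting the roots of a polynomial we find a semilinear map $f$ of $\F_{q^{m/2}}^k$ such that $x,f(x),f^2(x)$ are independent for every $x\neq0$. A single comparison of coefficients then shows that the subspaces $\{x+\gamma f(x)\}$, for suitable scalars $\gamma$, define linear sets that are both scattered and disjoint. The argument produces $(q-1)q^{m/2}$ linear sets. Together with the even case, this answers the first question of \cite[Problem 4.17]{SS} for all parameters, and the second when $k=3$ or $k$ is even.

Several ingredients have earlier sources. Subspaces of the form $\{\omega x+f(x)\}$, for particular semilinear maps $f$, are those of \cite{BGMP}, and in \cite{SS} the map $f$ is multiplied by scalars of distinct norms. Giannoni \cite{Gsemi} studies the same form for a general invertible semilinear map when $k=2$, and uses sums of iterates of an irreducible one to construct $h$-scattered subspaces, $h\geq2$, in large dimension. The existence of irreducible semilinear maps is known (see \cite[Lemma 2.2]{Gsemi}), and our proof of the case we need uses linearized polynomials in the manner of Ore \cite{Ore}. The construction for even $k$ is also known. What we add is the observation that the independence of $x,f(x),f^2(x)$ replaces all of the calculations above, and that it allows $\gamma$ to range over the whole of $\Fm\setminus\F_{q^{m/2}}$.

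\subsection{Notation}

We fix a prime power $q$ and integers $k,m\geq2$ with $mk$ even, and we put $n=mk/2$. We write $V(k,q^m)$ for a vector space of dimension $k$ over $\Fm$, and $[t]$ for $\{1,\ldots,t\}$. For $s\geq1$ we set
\[
H_s=\{\lambda^{q-1}\colon \lambda\in\F_{q^s}^*\},
\]
which is a multiplicative group of order $(q^s-1)/(q-1)$.

\subsection{Layout of paper}

Section \ref{sec:prelim} collects the definitions. Section \ref{sec:main} gives the two constructions, deduces the existence theorem (Theorem \ref{th:main}), and compares the number of linear sets with the upper bound. Section \ref{sec:codes} turns to MSRD codes.

\section{Scattered linear sets and 1-designs}\label{sec:prelim}

Let $\U$ be an $\Fq$-subspace of $V=V(k,q^m)$. The $\Fq$-\textbf{linear set} defined by $\U$ is
\[
L_{\U}=\{\langle u\rangle_{\Fm}\colon u\in\U\setminus\{0\}\}\subseteq\PG(k-1,q^m),
\]
and its \textbf{rank} is $\dim_{\Fq}\U$. It is \textbf{scattered} if $\dim_{\Fq}(\U\cap\langle v\rangle_{\Fm})\leq1$ for all $v\in V$. In this case $\U\cap\lambda\U=\{0\}$ for any $\lambda\in\Fm\setminus\Fq$, so the rank is at most $n$; this is the bound of Blokhuis and Lavrauw \cite{BL}. A scattered linear set of rank $n$ is called \textbf{maximum scattered}. For such a set $V=\U\oplus\lambda\U$, and so $\U$ spans $V$ over $\Fm$.

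\begin{definition}[see \textnormal{\cite{SZ}}]
A \textbf{maximum $1$-design} in $V$ is a tuple $(\U_1,\ldots,\U_t)$ of $n$-dimensional $\Fq$-subspaces which together span $V$ over $\Fm$ and satisfy
\begin{equation}\label{eq:design}
\sum_{i=1}^t\dim_{\Fq}(\U_i\cap\langle v\rangle_{\Fm})\leq1\qquad\text{for all }v\in V.
\end{equation}
When $V=\Fm^k$, it is also called a maximum $1$-design $[(n,\ldots,n),k]_{q^m/q}$ \textbf{system}.
\end{definition}

Condition \eqref{eq:design} says exactly that the $L_{\U_i}$ are scattered and pairwise disjoint, and we have just seen that the spanning condition then holds automatically. Thus $n$-dimensional subspaces $\U_1,\ldots,\U_t$ form a maximum $1$-design if and only if they define pairwise disjoint maximum scattered linear sets, that is, if and only if
\begin{equation}\label{eq:test}
u\in\U_i\setminus\{0\},\quad \lambda\in\Fm^*,\quad \lambda u\in\U_j
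\qquad\Longrightarrow\qquad i=j\ \text{ and }\ \lambda\in\Fq.
\end{equation}

\section{Disjoint maximum scattered linear sets}\label{sec:main}

We give one construction for even $k$, and one for even $m$ and $k\geq3$.

\subsection{Even dimension}

Here we use linear sets of pseudoregulus type \cite{LMPT}, as Santonastaso and Zullo \cite{SZ} do for $t\leq q-1$. The number of members obtained below already occurs as the number of blocks of a family of MSRD codes of Mart\'inez-Pe\~nas \cite{MP}. When $k$ is even, $m$ divides $n$, and so $\F_{q^n}^2$ is a $k$-dimensional $\Fm$-vector space.

\begin{proposition}\label{prop:even}
Let $k$ be even, and let $\gamma_1,\ldots,\gamma_t\in\F_{q^n}^*$ lie in distinct cosets of $H_m$. Then the subspaces
\[
\U_i=\{(x,\gamma_ix^q)\colon x\in\F_{q^n}\},\qquad i\in[t],
\]
form a maximum $1$-design in $\F_{q^n}^2=V(k,q^m)$.
\end{proposition}

\begin{proof}
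Each $\U_i$ has dimension $n$. If $\lambda(x,\gamma_ix^q)=(y,\gamma_jy^q)$ with $x\neq0$ and $\lambda\in\Fm^*$, then $y=\lambda x$ and $\gamma_i=\lambda^{q-1}\gamma_j$. Hence $i=j$ and $\lambda^{q-1}=1$, which proves \eqref{eq:test}.
\end{proof}

\subsection{Even extension degree}

When $m$ is even we put $Q=q^{m/2}$. An additive map $f$ of an $\FQ$-vector space to itself is called \textbf{semilinear} if $f(ax)=a^qf(x)$ for all $a\in\FQ$ and all vectors $x$. Such a map is $\Fq$-linear. We write $f^2=f\circ f$.

\begin{lemma}\label{lem:map}
Let $m$ be even and $k\geq3$. There is a semilinear map $f$ of $\FQ^k$ such that $x,f(x),f^2(x)$ are linearly independent over $\FQ$ for every $x\neq0$.
\end{lemma}

\begin{proof}
Let $g=\sum_{i=0}^kg_iX^i\in\Fq[X]$ be irreducible of degree $k$, and let $W$ be the set of roots of $\sum_{i=0}^kg_iX^{Q^i}$ in an algebraic closure of $\Fq$. The latter polynomial is $\FQ$-linear, has degree $Q^k$ and has derivative $g_0\neq0$, so $W\cong\FQ^k$. Its coefficients lie in $\Fq$, so $f(x)=x^q$ is a semilinear map of $W$.

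Fix $x\in W\setminus\{0\}$, and let $\varphi$ be the map $z\mapsto z^Q$. The ideal $\{p\in\Fq[X]\colon p(\varphi)(x)=0\}$ contains $g$ but not $1$, so it is generated by $g$. As $k\geq3$, the elements $x,x^Q,x^{Q^2}$ are therefore linearly independent over $\Fq$.

Now suppose that $P=c_0X+c_1X^q+c_2X^{q^2}\in\FQ[X]$ vanishes at $x$. Then $P$ also vanishes at the conjugates $x^Q$ and $x^{Q^2}$, and hence at all $q^3$ elements of $\langle x,x^Q,x^{Q^2}\rangle_{\Fq}$. Since $\deg P\leq q^2$, we get $P=0$. Thus $x,x^q,x^{q^2}$ are linearly independent over $\FQ$.
\end{proof}

\begin{theorem}\label{th:odd}
Let $m$ be even and $k\geq3$, and let $f$ be as in Lemma \ref{lem:map}. Let $\gamma_1,\ldots,\gamma_t\in\Fm\setminus\FQ$ lie in distinct cosets of $H_{m/2}$. Then the subspaces
\[
\U_i=\{x+\gamma_if(x)\colon x\in\FQ^k\},\qquad i\in[t],
\]
form a maximum $1$-design in $\Fm^k$.
\end{theorem}

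\begin{proof}
For each $j$ the pair $1,\gamma_j$ is an $\FQ$-basis of $\Fm$, so $\Fm^k=\FQ^k\oplus\gamma_j\FQ^k$. In particular $x\mapsto x+\gamma_jf(x)$ is injective, and $\dim_{\Fq}\U_j=n$. Suppose that
\[
\lambda\bigl(x+\gamma_if(x)\bigr)=y+\gamma_jf(y),
\]
with $x,y\in\FQ^k$, $x\neq0$ and $\lambda\in\Fm^*$. Write $\lambda=a+c\gamma_j$ and $\lambda\gamma_i=b+d\gamma_j$, with $a,b,c,d\in\FQ$. The two components of the equation are
\[
y=ax+bf(x),\qquad f(y)=cx+df(x).
\]
Applying $f$ to the first gives $f(y)=a^qf(x)+b^qf^2(x)$. Since $x,f(x),f^2(x)$ are independent, we obtain $b=c=0$ and $d=a^q$. Therefore $\lambda=a\in\FQ^*$ and $\gamma_i=\lambda^{q-1}\gamma_j$. Hence $i=j$ and $\lambda^{q-1}=1$, which proves \eqref{eq:test}.
\end{proof}

Counting the cosets gives the existence theorem. The range $t\leq q-1$ is \cite[Theorem 4.11]{SS}.

\begin{theorem}\label{th:main}
Let $q$ be a prime power, let $k,m\geq2$ with $mk$ even, and let
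\[
1\leq t\leq
\begin{cases}
(q-1)\dfrac{q^{mk/2}-1}{q^m-1}&\text{if $k$ is even},\\[2ex]
(q-1)q^{m/2}&\text{if $k$ is odd}.
\end{cases}
\]
Then $\PG(k-1,q^m)$ contains $t$ pairwise disjoint maximum scattered $\Fq$-linear sets, and there is a maximum $1$-design $[(mk/2,\ldots,mk/2),k]_{q^m/q}$ system with $t$ members. In particular, this holds for every $1\leq t\leq q-1$.
\end{theorem}

\begin{proof}
If $k$ is even, then $H_m$ has $(q-1)(q^n-1)/(q^m-1)$ cosets in $\F_{q^n}^*$, and we apply Proposition \ref{prop:even}. If $k$ is odd, then $m$ is even and $k\geq3$. The set $\Fm\setminus\FQ$ is a union of $(Q^2-Q)/|H_{m/2}|=(q-1)Q$ cosets of $H_{m/2}$, and we apply Theorem \ref{th:odd}.
\end{proof}

\subsection{The number of linear sets}

Let $T_q(k,m)$ be the largest number of pairwise disjoint maximum scattered $\Fq$-linear sets in $\PG(k-1,q^m)$. Problem 4.17 of \cite{SS} asks whether $T_q(k,m)>q-1$ in general, and for its exact value. Each of the linear sets has $(q^n-1)/(q-1)$ points, and the space has $(q^{2n}-1)/(q^m-1)$ points. This gives the bound of \cite{SZ},
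\begin{equation}\label{eq:bound}
T_q(k,m)\leq(q-1)\frac{q^n+1}{q^m-1}.
\end{equation}

\begin{corollary}\label{cor:number}
Let $k,m\geq2$ with $mk$ even.
\begin{enumerate}[(i)]
\item If $k$ is even, then $T_q(k,m)=(q-1)(q^n-1)/(q^m-1)$.
\item If $m\geq4$ is even, then $T_q(3,m)=(q-1)q^{m/2}$.
\item We have $T_q(k,m)>q-1$ if and only if $k\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
The values in (i) and (ii) are attained by Theorem \ref{th:main}. The right-hand side of \eqref{eq:bound} exceeds them by $2(q-1)/(q^m-1)$ and $(q-1)/(q^{m/2}-1)$, respectively, and both differences are less than $1$. Part (iii) follows from (i) for $k=2$, and from Theorem \ref{th:main} for $k\geq3$.
\end{proof}

\begin{remark}
Take $k=3$ and $t=(q-1)Q$ in Theorem \ref{th:odd}. No $L_{\U_i}$ meets the Baer subplane $\PG(2,Q)$ of $\PG(2,Q^2)$. Indeed, an equality $x+\gamma_if(x)=(a+c\gamma_i)y$ with $y\in\FQ^3$ and $a,c\in\FQ$ makes $x=ay$ and $f(x)=cy$ dependent, so that $x=0$. The $L_{\U_i}$ cover $Q(Q^3-1)=Q^4-Q$ points in total, and hence they partition the complement of this subplane. For $m=2$ we recover the classical fact that $\PG(2,q^2)$ can be partitioned into $q^2-q+1$ Baer subplanes.
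\end{remark}

\begin{remark}
For $m=4$, Theorem \ref{th:odd} gives $q^2(q-1)$ linear sets for all $q$ and all $k\geq3$. This improves on the $2(q-1)$ linear sets obtained from semifields in \cite[Corollary 4.15]{SS}, where $3\mid k$ and $q\equiv1\pmod 6$. In $\PG(2,2^4)$ and $\PG(2,3^4)$ the largest families have $4$ and $18$ members, while the computer-assisted examples of \cite[Theorem 4.16]{SS} have $2$ and $6$.
\end{remark}

\section{Existence of MSRD codes}\label{sec:codes}

For $c\in\Fm^n$, let $\rk_q(c)$ be the dimension of the $\Fq$-span of its entries. The \textbf{sum-rank weight} of $c=(c_1\mid\ldots\mid c_t)\in(\Fm^n)^t$ is $\ww(c)=\sum_{i=1}^t\rk_q(c_i)$. An $[(n,\ldots,n),k,d]_{q^m/q}$ \textbf{code} with $t$ blocks is a $k$-dimensional $\Fm$-subspace of $(\Fm^n)^t$ whose least nonzero weight is $d$. For $n\geq m$, as is the case here, the Singleton bound \cite[Theorem III.2]{BGR} states that
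\[
mk\leq n(tm-d+1),
\]
and the code is \textbf{MSRD} when equality holds. Since $n=mk/2$, this means $d=tm-1$.

For $t\leq q-1$ the next result is \cite[Theorem 6.9]{SS}, where it is derived using generalised weights and duality. It also follows directly, by applying to each block the argument used for MRD codes in \cite[Section 3]{CMPZ}.

\begin{corollary}
For all $q,k,m,t$ as in Theorem \ref{th:main}, there is an MSRD $[(n,\ldots,n),k,tm-1]_{q^m/q}$ code with $t$ blocks of length $n=mk/2$.
\end{corollary}

\begin{proof}
Let $(\U_1,\ldots,\U_t)$ be a maximum $1$-design in $\Fm^k$. The orthogonal complement of $\U_i$ for the nondegenerate $\Fq$-bilinear form $\Tr_{q^m/q}(u\cdot v)$ has dimension $mk-n=n$. Take an $\Fq$-basis of it as the columns of a $k\times n$ matrix $G_i$, and put $G=(G_1\mid\ldots\mid G_t)$.

Let $v\in\Fm^k\setminus\{0\}$. An element $\lambda\in\Fm$ satisfies $\Tr_{q^m/q}(\lambda z)=0$ for every entry $z$ of $vG_i$ if and only if $\lambda v\in\U_i$. Therefore
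\[
\rk_q(vG_i)=m-\dim_{\Fq}(\U_i\cap\langle v\rangle_{\Fm}).
\]
By \eqref{eq:design} we have $\ww(vG)\geq tm-1>0$, and $\ww(vG)=tm-1$ when $v\in\U_1$. So the rows of $G$ generate a code of dimension $k$ and minimum distance $tm-1$.
\end{proof}

For odd $k\geq5$ we do not claim that the number of members in Theorem \ref{th:main} is best possible. Indeed, for fixed $q$ and $m$ the families of \cite{Gdes} are larger once $k$ is sufficiently large. The following part of \cite[Problem 4.17]{SS} remains.

\begin{open}
Determine $T_q(k,m)$ for odd $k\geq5$ and even $m\geq4$. Is it always the integer part of the bound \eqref{eq:bound}?
\end{open}

\end{document}
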